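\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}\ }

\begin{document}
\title[Relativistic Boltzmann equations without cutoff]
{Global Existence and Gevrey Regularity for Relativistic Boltzmann
Equations without Angular Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We combine an energy inequality for Lorentz derivatives with a bound on a
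relativistic Fisher information. This yields global existence, uniqueness and
Gevrey smoothing for the spatially homogeneous relativistic Boltzmann equation
without angular cutoff, with large data and soft or very soft potentials.
\end{abstract}
\maketitle

\section{Introduction}

Large solutions of the classical spatially homogeneous Boltzmann equation
without angular cutoff are by now well understood. The collision operator is
elliptic of fractional order \cite{ADVW}. Solutions become smooth for hard and
moderately soft potentials \cite{DW,AMUXY}, and Gevrey regular in several
situations \cite{MU,BHRV}. Blow-up for very soft potentials was excluded by
Imbert, Silvestre and Villani \cite{ISV}, after the work of Guillen and
Silvestre \cite{GS} on the Landau equation.

Much less is known for relativistic particles. The homogeneous equation was
studied under an angular cutoff in \cite{SY,JSY}. Without cutoff, the closest
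result is due to Jang and Strain \cite{JS}, who constructed global solutions of
the inhomogeneous equation near equilibrium, for mild angular singularities. For
related work on the relativistic Landau equation see \cite{ST,HSTT}. As far as
we know, it has remained open whether the relativistic Boltzmann equation without
cutoff has global smooth solutions far from equilibrium, even in the homogeneous
case, and whether it regularizes rough data. The classical arguments rest on
translation invariance in velocity, which is lost here; on the resulting
difficulty with momentum derivatives see \cite{GuS}.

In this paper we answer both questions for soft potentials. We start from the
method used by Chen, Li and Xu \cite{CLX} to propagate Gevrey regularity for the
Landau equation. There the coefficients are convolutions, so derivatives can be
moved from the singular part of the kernel onto the solution. Ellipticity then
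gives an energy inequality that is closed by induction on the order of the
derivative. We carry this out on hyperbolic space, with Lorentz boosts in place
of translations.

Let us describe the equation (cf.\ \cite{CK}). For $p\in\R^3$ put
$p^0=\sqrt{1+|p|^2}$ and $P=(p^0,p)$. With the product
$\ip{P,Q}=-p^0q^0+p\cdot q$, these points form the hyperbolic space
$\mathbb H^3$. Its volume is $d\mu=dp/p^0$, and its gradient $D$ satisfies
$|Dh|^2=|\nabla h|^2+(p\cdot\nabla h)^2$. The relative momentum is
$g=g(p,q)=\ip{P-Q,P-Q}^{1/2}$. A pair $p\ne q$ is uniquely written as
\begin{equation}\label{cm}
P=\cosh\tau\,U+\sinh\tau\,n,\qquad Q=\cosh\tau\,U-\sinh\tau\,n,\qquad
g=2\sinh\tau,
\end{equation}
with $U\in\mathbb H^3$ and $n$ a unit vector orthogonal to $U$. A collision
replaces $n$ by another such vector $n'$, at an angle $\theta$ from $n$, and
produces the momenta $p',q'$. The Cauchy problem is
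\begin{equation}\label{RB}
\partial_tf=\Q(f,f),\qquad f(0)=f_0,
\end{equation}
\[
\Q(G,h)(p)=\frac1{p^0}\iint\alpha(g)\,b(\theta)\,(G_*'h'-G_*h)\,dn'\,d\mu(q),
\]
where $h'=h(p')$, $G_*=G(q)$, $G'_*=G(q')$, and $\alpha b$ is $g\sqrt{4+g^2}$
times the cross section. As usual $b$ is folded onto $(0,\pi/2]$. We assume that
it is measurable and that on this interval
\begin{equation}\label{hb}
b(\theta)\approx\theta^{-2-2s},\qquad 0<s<1 .
\end{equation}
The function $\alpha>0$ is $C^1$ on $(0,\infty)$, and for some
$-1-2s<\gamma\le1$ and $-1\le m\le0$,
\begin{equation}\label{ha}
\begin{gathered}
\alpha\approx g^\gamma\ \ (g\le1),\qquad \alpha\approx g^{2+2m-2s}\ \ (g\ge1),\\
|g\,\partial_g\alpha|\le C\alpha,\qquad
\lim_{g\to0}g\,\partial_g\alpha/\alpha=\gamma .
\end{gathered}
\end{equation}
The very soft case is $\gamma+2s<0$. Let $\mathcal R=n\times\nabla_n$, and let
$\Lambda_b$ be the largest constant such that
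\begin{equation}\label{isv}
\iint bF\,|(\mathcal R\log F)'-\mathcal R\log F|^2\,dn\,dn'
\ge2\Lambda_b\iint b\,\frac{(F'-F)^2}{F'+F}\,dn\,dn'
\end{equation}
for all smooth even $F>0$ on $\mathbb S^2$, a prime denoting the value at $n'$.
Our last assumption is the strict form of the criterion of \cite{ISV}:
\begin{equation}\label{hl}
\gamma^2<4\Lambda_b .
\end{equation}
It is proved in \cite{ISV} that $\Lambda_b\ge1$ for every $b$, and that
$\Lambda_b\ge3$ if $b$ comes from a positive superposition of heat kernels of
$\mathbb S^2$. So \eqref{hl} is automatic for $\gamma>-2$, and it holds in our
whole range for the kernel of $(-\Delta_{\mathbb S^2})^s$.

We write $\norm\cdot$ and $(\cdot,\cdot)$ for the norm and product of
$L^2(\R^3,dp)$, and set
\[
\norm h_{(r)}=\norm{(p^0)^{m/2}h}_{H^r},\qquad H(f)=\int f\log f\,dp,\qquad
\I(f)=\int\frac{|Df|^2}f\,dp .
\]
The boosts are $K_i=p^0\partial_{p_i}$. For a word $I=i_1\cdots i_k$ we put
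$K^I=K_{i_1}\cdots K_{i_k}$ and $|I|=k$. A \emph{strong solution} on $[0,T]$ is a
distributional solution $f\ge0$ of \eqref{RB} such that, for some $\kappa>0$,
\[
e^{\kappa p^0}f\in C([0,T];L^2)\cap L^2(0,T;H^s).
\]
Lemma \ref{upper} below gives a meaning to $\Q(f,f)$ in this class.

\begin{theorem}\label{main}
Assume \eqref{hb}, \eqref{ha} and \eqref{hl}. Let $f_0\ge0$ have mass one, with
$e^{\kappa_0p^0}f_0\in L^2$ for some $\kappa_0>0$.

{\rm(i)} For every $T>0$ the problem \eqref{RB} has a unique strong solution on
$[0,T]$. It is $C^\infty$ for $t>0$ and conserves mass, momentum and energy.

{\rm(ii)} Let $\sigma=1+\frac{1-m}{2s}$. For every $T$ there are $\kappa,C>0$
such that, for $0<t\le T$ and all multi-indices $\nu$,
\[
\norm{e^{\kappa p^0}(p^0)^{|\nu|}\partial_p^\nu f(t)}
\le C^{|\nu|+1}\,t^{-\sigma|\nu|}\,(|\nu|!)^\sigma .
\]

{\rm(iii)} Let $\varsigma\ge1$. If
$\norm{e^{\kappa_0p^0}K^If_0}\le C_0^{|I|+1}(|I|!)^\varsigma$ for all words $I$,
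then $f(t)$ satisfies bounds of the same form, uniformly on each $[0,T]$.
\end{theorem}

\begin{remark}
Condition \eqref{ha} holds for the cross sections $g^\rho b(\theta)$ with
$-2-2s<\rho\le-2s$, where $\gamma=1+\rho$ and $m=s+\rho/2$. The theorem thus
covers the soft range of \cite{JS}. Condition \eqref{ha} also holds, for all
$0<s<1$, for $(g\,v_{\rm rel})^{-2s}b(\theta)$, where $v_{\rm rel}=\tanh2\tau$ is
the relative speed. This is a relativistic model of the inverse power laws, with
$\gamma=1-4s$ and $m=0$.
\end{remark}

\begin{remark}
The mass is normalized by rescaling time, and there is no smallness assumption.
We do not treat $m>0$, and we do not claim that $\sigma$ is optimal.
\end{remark}

\begin{remark}
Besides \cite{CLX}, we borrow the following ideas. Lifting the Fisher information
to pairs of particles is due to \cite{GS,ISV}. In our setting the lifted metric
and the collision rate vary along each collision sphere, and we obtain a Gronwall
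inequality instead of monotonicity. Lemma \ref{geo}(iii) is a version of the
cancellation lemma of \cite{ADVW}. Exponential weights that decrease in time go
back to \cite{U}, and partial sums of exponential moments to \cite{ACGM}.
\end{remark}

Section 2 contains the estimates on the collision operator. Theorem \ref{main} is
deduced from them in Section 3.

\section{Some Lemmas}

We write $A\lesssim B$ if $A\le CB$, with $C$ depending only on the kernel and on
the parameters named in the statement at hand. By Lorentz invariance,
$d\mu(p)d\mu(q)$ is a function of $\tau$ times $d\tau\,d\mu(U)\,dn$. Hence
\[
d\Omega=\alpha b\,dn'\,d\mu(q)\,d\mu(p)
\]
is invariant under $(p,q)\leftrightarrow(p',q')$ and
$(p,p')\leftrightarrow(q,q')$, and
\begin{equation}\label{weak}
(\Q(G,h),\varphi)=\int G_*h\,(\varphi'-\varphi)\,d\Omega .
\end{equation}
Such integrals are limits as $\theta_0\to0$ of integrals over $\theta>\theta_0$.
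All upper bounds on them are uniform in $\theta_0$.

The momentum transfer is $\e=g(p,p')=g(q,q')$. By \eqref{cm},
\[
\e=g\sin(\theta/2),\qquad g(p',q)=g\cos(\theta/2).
\]
With $db=2\pi b\sin\theta\,d\theta$, we have for $\lambda>0$
\begin{equation}\label{ang}
\int_{\e>1/\lambda}db\lesssim(\lambda g)^{2s},\qquad
\int_{\e\le1/\lambda}\e^2\,db\lesssim\min\{g^2,\lambda^{-2}(\lambda g)^{2s}\}.
\end{equation}
Given $p,q,\theta$, the possible $p'$ form a circle in $\mathbb H^3$. So do the
momenta $\tilde p$ that a collision with $q$ at angle $\theta$ can send to $p$;
for these the transfer is $\e=g\tan(\theta/2)$. Let $A_\theta$ and $A_\theta^*$
denote the means over the two circles.

\begin{lemma}\label{geo}
{\rm(i)} We have $p^0/q^0\le2+g^2\le4p^0q^0$ and $g\le|p-q|\le g\sqrt{p^0q^0}$.
In particular, a collision with $\e\le1$ changes each energy by a factor at most
$3$, and $|p'-p|=|q'-q|\le2\e q^0$.

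{\rm(ii)} The kernel satisfies
\[
\frac{\alpha g^{2s}}{p^0q^0}\lesssim(p^0)^m\Big(1+\frac{\one_{g\le1}}{|p-q|}\Big),
\qquad
\frac{\alpha\one_{g\le1}}{p^0q^0}\lesssim\frac{q^0}{|p-q|^{1+2s}} .
\]

{\rm(iii)} There is $\alpha_\theta(g)$ with
$|\alpha_\theta-\alpha|\lesssim\theta^2\alpha$ such that, for fixed $q,\theta$
and $\Xi\ge0$,
\[
\int\alpha\,A_\theta[\Xi(p,\cdot)]\,d\mu(p)
=\int\alpha_\theta\,A^*_\theta[\Xi(\cdot,p)]\,d\mu(p).
\]

{\rm(iv)} The barycentre in $\R^4$ of either circle is at Euclidean distance
$\lesssim\e^2q^0(1+1/g)$ from $P$.
\end{lemma}

\begin{proof}
For (i), use $2+g^2=2(p^0q^0-p\cdot q)$, the inequalities
$q^0-|q|\ge1/(2q^0)$ and $1+|p||q|\le p^0q^0$, and the identity
\[
g^2(p^0q^0+p\cdot q+1)=2|p-q|^2+2|p\times q|^2 .
\]
Part (ii) follows from (i) and \eqref{ha}, since $\gamma+2s>-1$ and
$-1\le m\le0$.

In geodesic polar coordinates $(g,\omega)$ centred at $q$ we have
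$d\mu=j(g)\,dg\,d\omega$, with $j=g^2\sqrt{1+g^2/4}$. A collision multiplies $g$
by $c=\cos(\theta/2)$. It turns $\omega$, in a uniformly distributed direction,
through an angle that depends only on $g$ and $\theta$. The uniform measure on
pairs of directions at a given angle is symmetric. This proves (iii) with
$\alpha_\theta(g)=(j\alpha)(g/c)/(c\,j(g))$, and the bound on
$\alpha_\theta-\alpha$ comes from \eqref{ha}.

Each circle is an orbit of the rotations fixing $P$ and $Q$. Its barycentre
therefore lies in their span, and is determined by its products with $P$ and $Q$.
The two barycentres are
\[
P-\frac{\e^2}{g^2}(P-Q)\qquad\text{and}\qquad P+\frac{\e^2}{4+g^2}(P+Q),
\]
so (iv) follows from (i).
\end{proof}

A consequence of (iii) is
\begin{equation}\label{cancel}
\Big|\int G_*(h'-h)\,d\Omega\Big|\lesssim\iint\alpha|G_*||h|\,d\mu\,d\mu .
\end{equation}

We say that $G\ge0$ is \emph{$R$-nondegenerate} if
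$\int_{B_R}\min(G,R)\,dp\ge1/R$. A function of mass one has this property, with
$R$ depending only on upper bounds for its energy $\int Gp^0dp$ and its entropy.
Put
\[
e_\kappa=e^{-\kappa p^0},\qquad
\Gamma_\kappa(a,h)=e_\kappa^{-1}\Q(e_\kappa a,e_\kappa h).
\]
All our energy estimates rest on the next lemma.

\begin{lemma}\label{crucial}
Let $\kappa$ range over a compact subset of $(0,\infty)$. Then
\begin{equation}\label{tri}
|(\Gamma_\kappa(a,h),\varphi)|\lesssim\norm a\,\norm h_{(s)}\norm\varphi_{(s)} .
\end{equation}
If $e_\kappa a$ is $R$-nondegenerate and $\norm a\le R$, then
\begin{equation}\label{garding}
(\Gamma_\kappa(a,h),h)\le-c_R\norm h_{(s)}^2+C_R\norm h^2,\qquad c_R>0 .
\end{equation}
\end{lemma}

We first prove the corresponding statements without exponential weight.

\begin{lemma}[uniform ellipticity]\label{ell}
If $G$ is $R$-nondegenerate, there are $\eta,c,C>0$, depending only on $R$ and
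the kernel, such that
\[
\int_{g\ge\eta}G_*(h'-h)^2\,d\Omega\ge c\norm h_{(s)}^2-C\norm h^2_{(0)} .
\]
\end{lemma}

\begin{proof}
We use the following result \cite[Theorem 1.3]{CS}. Let $\mathcal K\ge0$ on
$B_2\times B_2$. Suppose that, for every ball $B\subset B_2$ and every $x\in B$,
the inequality $\mathcal K(x,y)\ge\lambda|x-y|^{-3-2s}$ holds for $y$ in a subset
of $B$ of measure at least $\vartheta|B|$. Then
\[
\iint_{B_2\times B_2}\mathcal K(x,y)\,(h(x)-h(y))^2
\ge c_\vartheta\lambda\iint_{B_1\times B_1}\frac{(h(x)-h(y))^2}{|x-y|^{3+2s}} .
\]

Replace $G$ by $\min(G,R)\one_{B_R}$, and let $v(p)=p/p^0$. The map $v$ is the
Klein model of $\mathbb H^3$, so $|v(p)-v(q)|\le2\tau\le g$. It is bi-Lipschitz
on $B_R$. As in \cite{DV}, we may thus fix $\eta$ so small that, for every line
$L$, the mass of $G$ on $\{\operatorname{dist}(v(q),L)\ge\eta\}$ is at least
$1/(2R)$.

Put $y=p'-p$ and $\mathcal E=(p+y)^0+(q-y)^0-p^0-q^0$. With $\delta_{\rm D}$ the
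Dirac mass,
\[
dn'=\frac{2\sqrt{4+g^2}}{g}\,\frac{\delta_{\rm D}(\mathcal E)\,dy}{p'^0q'^0}.
\]
Indeed, both sides are Lorentz invariant, and they agree when $p+q=0$. Let
$q\in B_R$, $g\ge\eta$ and $|y|\le r_0$, with $r_0$ small. Then $g^2\approx p^0$,
$\e\approx|y|$, $\theta\le\pi/2$ and $\theta\approx|y|/\sqrt{p^0}$. So the
integral in the lemma is at least a constant times
\[
\iint_{|y|\le r_0}(p^0)^m\,k(p,y)\,\frac{(h(p+y)-h(p))^2}{|y|^{3+2s}}\,dy\,dp,
\]
where
\[
k(p,y)=|y|\int_{|v(p)-v(q)|\ge\eta}G(q)\,\delta_{\rm D}(\mathcal E)\,dq .
\]
On $B_R$ we have $y\cdot\nabla_q\mathcal E=y\cdot(v(q-y)-v(q))\le-c|y|^2$.
Integrating along lines parallel to $y$ gives $k\le C$.

Let $B\ni0$ be a ball of radius $r\le r_0/2$ and centre $y_0$. Let $L$ be a line
through $v(p)$ parallel to $y_0$. If $\operatorname{dist}(v(q),L)\ge\eta$, then
$z=v(p)-v(q)$ satisfies $\eta\le|z|\le2$, and the plane $z^\perp$ passes within
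$r\sqrt{1-\eta^2/4}$ of $y_0$. Thus $B$ contains a ball of radius $cr$ centred on
$z^\perp$. Also $\mathcal E=z\cdot y+O(|y|^2)$ and $\nabla_y\mathcal E=z+O(|y|)$.
For $r_0$ small it follows that $\int_B|y|\delta_{\rm D}(\mathcal E)dy\ge cr^3$.
Integrating in $q$ gives $\int_Bk\,dy\ge c|B|$. Since $k\le C$, we have
$k\ge c/2$ on a fixed proportion of $B$.

The quoted theorem therefore applies, after rescaling, on each ball of radius
$r_0/2$. On such a ball $p^0$ is comparable to a constant. Summing over a covering
with bounded overlap finishes the proof.
\end{proof}

\begin{lemma}\label{upper}
Let $[G]=\norm{(p^0)^{20}G}$, and fix $s'$ with $\max(0,s-\frac14)<s'<s$. Then
\begin{align}
\iint\alpha|G_*|h^2\,d\mu\,d\mu&\lesssim[G]\,\norm h_{(s')}^2,\label{zero}\\
|(\Q(G,h),\varphi)|&\lesssim[G]\,\norm h_{(s)}\norm\varphi_{(s)} .\label{up}
\end{align}
\end{lemma}

\begin{proof}
Use Lemma \ref{geo}(ii). The part $g\ge1$ of \eqref{zero} is
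$\lesssim\norm G_{L^1}\norm h^2_{(0)}$. For $g\le1$ we have $p^0\approx q^0$, so
all weights can be put on $G$. The function $|p|^{-1-2s}$ is in $L^r_{\rm loc}$
for $1/r=\min(1,\frac12+\frac{2s'}3)$. The inequalities of Young and Sobolev now
give \eqref{zero}.

For \eqref{up}, take Littlewood--Paley decompositions of $(p^0)^{m/2}h$ and
$(p^0)^{m/2}\varphi$. By Schur's lemma it suffices to prove
\begin{equation}\label{band}
|(\Q(G,h),\varphi)|\lesssim\lambda^{2s}[G]\,\norm h_{(0)}\norm\varphi_{(0)},
\qquad\lambda\ge1,
\end{equation}
when one of the two functions, called $\psi$, is such that $(p^0)^{m/2}\psi$ has
spectrum in $B_{2\lambda}$. Call the other one $\psi_1$. By Lemma \ref{geo}(iii),
\begin{align*}
(\Q(G,h),\varphi)&=\iiint G_*h\,\alpha\,(A_\theta\varphi-\varphi)\,db\,d\mu\,d\mu\\
&=\iiint G_*\varphi\,\big[\alpha_\theta(A_\theta^*h-h)+(\alpha_\theta-\alpha)h\big]
\,db\,d\mu\,d\mu .
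\end{align*}
We use the first expression if $\psi=\varphi$ and the second if $\psi=h$.

Where $\e>1/\lambda$, we estimate the two terms of $A_\theta\varphi-\varphi$, or
of $A_\theta^*h-h$, separately. Cauchy's inequality, \eqref{ang} and Lemma
\ref{geo}(ii),(iii) bound them as in \eqref{band}.

For the rest, let
$\psi^\star=|(p^0)^{m/2}\psi|*\lambda^3(1+\lambda|\cdot|)^{-4}$. Then
$\norm{\psi^\star}+\lambda^{-3/2}\norm{\psi^\star}_{L^\infty}\lesssim\norm\psi_{(0)}$.
The condition on the spectrum gives
\[
|\nabla^j\psi(p+y)|\lesssim\lambda^j(1+\lambda|y|)^5(p^0)^{-m/2}\psi^\star(p),
\qquad j\le2 .
\]
For $\e\le1/\lambda$, Taylor's formula and Lemma \ref{geo}(i),(iv) yield
\[
|A_\theta\psi-\psi|+|A^*_\theta\psi-\psi|
\lesssim(q^0)^7\e^2(\lambda^2+\lambda/g)\,(p^0)^{-m/2}\psi^\star(p).
\]
By \eqref{ang}, all remaining terms, including the one with
$\alpha_\theta-\alpha$, are bounded by a constant times
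\[
\iint(q^0)^7|G_*|\,\frac{\alpha}{p^0q^0}
\big[(\lambda g)^{2s}+\one_{g<1/\lambda}\big](p^0)^{-m/2}\psi^\star|\psi_1|\,dq\,dp .
\]
Lemma \ref{geo}(ii) handles the first term in the bracket. In the second,
$p^0\approx q^0$ and $\lambda|p-q|\lesssim q^0$. Hence
\[
\frac{\alpha\one_{g<1/\lambda}}{p^0q^0}
\lesssim(q^0)^4\,|p-q|^{-1-2s}(1+\lambda|p-q|)^{-3}.
\]
The convolution kernel on the right has $L^1$ norm $C\lambda^{2s-2}$. So this term
is $\lesssim\lambda^{2s-2}[G]\norm{\psi^\star}_{L^\infty}\norm{\psi_1}_{(0)}$,
which proves \eqref{band}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{crucial}]
From \eqref{weak},
\begin{equation}\label{square}
2(\Q(G,h),h)=-\int G_*(h'-h)^2d\Omega+\int G_*(h'^2-h^2)\,d\Omega .
\end{equation}
The last term is $O([G]\norm h^2_{(s')})$, by \eqref{cancel} and \eqref{zero}.
Together with \eqref{up}, this also shows that
\begin{equation}\label{dir}
\int|G_*|(h'-h)^2d\Omega\lesssim[G]\,\norm h_{(s)}^2 .
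\end{equation}
Write $e=e_\kappa$. Since $e'e'_*=ee_*$,
\begin{equation}\label{gam}
(\Gamma_\kappa(a,h),\varphi)=\int a_*h\,(e_*'\varphi'-e_*\varphi)\,d\Omega
=(\Q(ea,h),\varphi)+\mathcal C,
\end{equation}
where $\mathcal C=\int a_*h\,\varphi'(e_*'-e_*)\,d\Omega$. We claim that
\begin{equation}\label{comm}
|\mathcal C|\lesssim\norm a\,\norm h_{(s')}\norm\varphi_{(s)} .
\end{equation}

On $\{\e>1\}$ we have $g>1$, and
$\alpha\int_{\e>1}db\lesssim(p^0)^m\,p^0q^0$. The term with $e_*'$ is at most
\[
\Big(\int_{\e>1}a_*^2h^2d\Omega\Big)^{1/2}
\Big(\int_{\e>1}e_*^2\varphi^2d\Omega\Big)^{1/2}
\lesssim\norm a\,\norm h_{(0)}\norm\varphi_{(0)} .
\]
The term with $e_*$ has the same bound, as in the proof of \eqref{band}.

On $\{\e\le1\}$, put $\tilde e=e_{\kappa/4}$. By Lemma \ref{geo}(i),(iv), the
difference $e_*'-e_*$ is $O(\e\tilde e_*)$, and its mean over the circle is
$O(\e^2(1+1/g)\tilde e_*)$. Split $\varphi'=(\varphi'-\varphi)+\varphi$. By
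Cauchy's inequality, \eqref{dir} with $G=\tilde ea$, and \eqref{ang}, the first
part contributes $O(\norm a\norm h_{(0)}\norm\varphi_{(s)})$. The second
contributes at most
\[
C\iint\alpha\,|\tilde ea|_*\,(g^{2s}+1)\,|h\varphi|\,d\mu\,d\mu
\lesssim\norm a\,\norm h_{(s')}\norm\varphi_{(s')} .
\]
This proves \eqref{comm}, and hence \eqref{tri}. Estimate \eqref{garding} follows
from \eqref{square}, \eqref{comm}, Lemma \ref{ell}, and interpolation of
$\norm h_{(s')}$ between $\norm h_{(s)}$ and $\norm h_{(0)}\le\norm h$.
\end{proof}

We turn to the estimates that prevent blow-up. Put
\[
\varpi(p,q)=\frac{\alpha\min(g^2,g^{2s})}{p^0q^0},\qquad
\mathcal N(f)=1+\norm{\sqrt f}_{(s)}^2 .
\]
Since $\gamma+2>-s$, Lemma \ref{geo} gives
\begin{equation}\label{varpi}
\varpi\lesssim1+\one_{g\le1}\,g^{-s}(q^0)^{-2}\lesssim1+(q^0)^m|p-q|^{-2s}.
\end{equation}
By the fractional Hardy inequality,
\begin{equation}\label{hardy}
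\sup_p\int f(q)(q^0)^m|p-q|^{-2s}dq\lesssim\mathcal N(f).
\end{equation}
We call $f>0$ \emph{regular} if, for some $\kappa>0$, the function
$\log f+\kappa p^0$ is bounded together with all its derivatives. At such $f$ the
first variation of $\I$ is
\[
\I'(f)[\dot f]=\int\big(2\ip{D\log f,D\dot f}-|D\log f|^2\dot f\big)\,dp .
\]

\begin{lemma}\label{fisher}
If $f$ is regular and has mass at most $2$, then
\[
\I'(f)[\Q(f,f)]\le C\,\mathcal N(f)\,(1+\I(f)),
\]
where $C$ depends only on the kernel.
\end{lemma}

\begin{proof}
Take smooth $\chi,\tilde\chi$ with $\chi^2+\tilde\chi^2=1$, $\chi=1$ on $[0,1]$
and $\chi=0$ on $[2,\infty)$. Split $\alpha b$ into $k=\chi(\e)^2\alpha b$ and
$\tilde k=\tilde\chi(\e)^2\alpha b$, and accordingly $\Q(f,f)=\Q_1+\Q_2$. Put
$F=ff_*$ and $h=\log F$. On functions of $(p,q)$, $D$ is the gradient of the
product metric.

\step{Step 1. Lifting of $\Q_1$.}
Let $\LL F=\int k(F'-F)\,dn'$, $\omega=p^0q^0$ and $\dot F=\LL F/\omega$. Then
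$\dot F$ is symmetric and $\Q_1=\int\dot F\,dq$. We have
\begin{equation}\label{lift}
\I'(f)[\Q_1]=\frac12\iint\big(2\ip{Dh,D\dot F}-|Dh|^2\dot F\big)\,
\omega\,d\mu\,d\mu .
\end{equation}
Indeed, integration by parts turns the left side into $\int\phi\,\Q_1dp$, where
$\phi$ is the variational derivative of $\I$. It turns the right side into
$\frac12\iint(\phi+\phi_*)\dot F\,dp\,dq$. The diagonal contributes nothing,
because locally $\dot F=O(g^{\gamma+1})$ and $D\dot F=O(g^\gamma)$, with
$\gamma>-3$.

We estimate the integral over $n$ for fixed $(\tau,U)$. Choose a Lorentz frame in
which $U=(1,0)$, so that $p=-q=\sinh\tau\,n$ on this sphere. The metric and $\LL$
keep their form, while $\omega$ becomes a constant multiple of
$(p^0+\beta\cdot p)(q^0+\beta\cdot q)$, with $|\beta|<1$. Consider the seven
fields
\[
W=\Big(\partial_\tau,\ \ p^0\nabla_p+q^0\nabla_q,\ \
\frac{p\times\nabla_p+q\times\nabla_q}{\sinh\tau}\Big).
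\]
The last six commute with $\LL$, by Lorentz invariance.

For a function $\Phi(p,q)$, let $\rho_+$ and $\rho_-$ be the components of
$D_p\Phi$ and $D_q\Phi$ along the geodesic directed from $q$ to $p$. Let
$\zeta_\pm\perp n$ be the transversal components. On our sphere,
\begin{equation}\label{W}
W\Phi=\big(\rho_+-\rho_-,\ \ (\rho_++\rho_-)n+\cosh\tau\,(\zeta_++\zeta_-),\ \
n\times(\zeta_+-\zeta_-)\big).
\end{equation}
Thus $2|D\Phi|^2=|W\Phi|_n^2$, where $|\xi|_n^2=\xi\cdot M_n\xi$ and
\[
M_n=\operatorname{diag}\big(1,\ \ \cosh^{-2}\tau\,{\rm Id}
+\tanh^2\tau\;n\otimes n,\ \ {\rm Id}\big).
\]
If $\e=\sinh\tau\,|n-n'|\le2$, then $|n-n'|\lesssim1/\cosh\tau$. So the norms
$|\cdot|_n$ and $|\cdot|_{n'}$ are uniformly equivalent on the support of $k$.

Put $\xi=Wh$, with first component $\xi_0$, and $\ell=M_nW\log\omega$. Twice the
integral over $n$ of the integrand in \eqref{lift} equals
\[
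\int\Big(2\xi\cdot M_n\LL(F\xi)-|\xi|_n^2\LL F
+2\xi_0\int\partial_\tau k\,(F'-F)\,dn'-2(\xi\cdot\ell)\LL F\Big)dn .
\]
By the symmetry of $k$ in $(n,n')$, this is $-N+(I)+(II)+(III)$, where
\begin{align*}
N&=\iint kF'|\xi'-\xi|_n^2,&
(I)&=\iint kF'\big(|\xi'|_n^2-|\xi'|_{n'}^2\big),\\
(II)&=\iint k\,(\xi'\cdot\ell'-\xi\cdot\ell)(F'-F),&
(III)&=-\iint\partial_\tau k\,(\xi_0'-\xi_0)(F'-F).
\end{align*}
We shall bound the sum by a constant times
\[
X=\alpha\min(g^2,g^{2s})\int F|\xi|_n^2\,dn .
\]
For a kernel $k_1(\theta)\ge0$ write $Y[k_1]=\iint k_1(F'-F)^2/(F'+F)$. This is at
most $2\iint k_1(\sqrt{F'}-\sqrt F)^2$. Integrate $\nabla_n\sqrt F$ along great
circles, and use $|\nabla_nh|\le\sinh\tau\,|\xi|_n$ and \eqref{ang}. We get
\begin{equation}\label{Y}
Y[\alpha b\one_{\e\le2}]\lesssim X .
\end{equation}

\step{Step 2. The terms $(I)$ and $(II)$.}
The mean of $n\otimes n-n'\otimes n'$ over the circle of angle $\theta$ about $n'$
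is $O(\theta^2)$. Also $|\xi'|\le\cosh\tau\,|\xi'|_{n'}$, and
$\theta\sinh\tau\approx\e$. Hence $(I)\lesssim X$ by \eqref{ang}.

Let $|\cdot|_*$ be the norm dual to $|\cdot|_n$. We claim that
\begin{equation}\label{ellb}
|\ell|_*\lesssim1,\qquad|\nabla_n\ell|_*\lesssim\sinh\tau .
\end{equation}
Put $x=\beta\cdot n$ and $d_\pm=\cosh\tau\pm x\sinh\tau$. The components of
$D\log\omega$ are
\[
\rho_\pm=\frac{x\cosh\tau\pm\sinh\tau}{d_\pm},\qquad
\zeta_\pm=\frac{\beta-xn}{d_\pm},
\]
and by \eqref{W},
\[
\ell=\Big(\rho_+-\rho_-,\ \ (\rho_++\rho_-)n+\frac{\zeta_++\zeta_-}{\cosh\tau},
\ \ n\times(\zeta_+-\zeta_-)\Big).
\]
We have $d_\pm\ge e^{-\tau}$ and
$d_\pm^2(1-\rho_\pm^2)=1-x^2\ge|\beta-xn|^2=|\nabla_nx|^2$. Moreover
$\partial_x\rho_\pm=d_\pm^{-2}$. Therefore $|\rho_\pm|,|\zeta_\pm|\le1$, and their
$n$-derivatives are $O(e^\tau)$. The norm $|\cdot|_*$ differs from the Euclidean
one only by a factor $\cosh\tau$ on the transversal part of the middle block.
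This gives $|\ell|_*\lesssim1$ and $|\nabla_n\ell|_*\lesssim e^\tau$. For
$\tau\le1$ and $|\beta|\le1$, $\ell$ is smooth in $(\tau,n,\beta)$. At $\tau=0$ it
equals $(0,2\beta,0)$, which does not depend on $n$. So \eqref{ellb} holds.

It follows that
$|\xi'\cdot\ell'-\xi\cdot\ell|\lesssim|\xi'-\xi|_n+\e|\xi'|_{n'}$ on the support
of $k$. By symmetry, $(II)$ is twice its part over $\{F'>F\}$. Cauchy's inequality
and \eqref{Y} then give, for any $\delta>0$,
\[
(II)\le\delta N+C_\delta X .
\]

\step{Step 3. The term $(III)$.}
Let $N_0$ and $N_r$ be the contributions to $N$ of the first component and of the
last three, so that $N\ge N_0+N_r$. Since
$N_0=\frac12\iint k(F+F')(\xi_0'-\xi_0)^2$,
\[
(III)\le(1-\delta)N_0+\frac1{2(1-\delta)}\,Y\big[(\partial_\tau k)^2/k\big].
\]
For $g\le1$ we have $k=\alpha b$, and by \eqref{ha},
\[
(\partial_\tau k)^2/k=(\gamma^2+o(1))\,k/\sinh^2\tau\qquad(\tau\to0).
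\]
The last three components of $\xi$ are $\mathcal Rh/\sinh\tau$, and $F=ff_*$ is
even in $n$. So \eqref{isv} gives $N_r\ge2\Lambda_bY[k]/\sinh^2\tau$. By
\eqref{hl} we can fix $\delta,\tau_0>0$ such that $(III)\le(1-\delta)N$ for
$\tau\le\tau_0$. For $\tau>\tau_0$ we have
$(\partial_\tau k)^2/k\lesssim\alpha b\one_{\e\le2}$, and \eqref{Y} applies.

In both cases $-N+(I)+(II)+(III)\le CX$. Integrate in $(\tau,U)$ and use
\eqref{varpi} and \eqref{hardy}:
\[
\I'(f)[\Q_1]\le C\iint\varpi\,F|Dh|^2\,dp\,dq\lesssim\mathcal N(f)\,\I(f).
\]

\step{Step 4. The part $\Q_2$.}
Here $g\ge1$. With $\hat k=\tilde k+(\partial_\tau\tilde k)^2/\tilde k$, we have
\begin{equation}\label{rate}
\int\hat k\,dn'\lesssim\alpha g^{2s}\one_{g\ge1}\lesssim p^0q^0 .
\end{equation}
Write $\Q_2=\Q^+-Lf$, where
\[
\Q^+=\frac1{p^0}\int\Phi\,d\mu(q),\qquad\Phi=\int\tilde kF'dn',\qquad
L=\frac1{p^0}\iint\tilde kf_*\,dn'\,d\mu(q).
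\]
The integral $\int\tilde k\,dn'$ depends only on $\tau$, and $|D\log p^0|\le1$.
So \eqref{rate} gives $|DL|\lesssim1$, and
\[
\I'(f)[-Lf]=-\int L\frac{|Df|^2}f\,dp-2\int\ip{Df,DL}\,dp\le C(1+\I(f)).
\]

Completing the square shows that $\I'(f)[\Q^+]\le\I(\Q^+)$. Let $Z$ be a unit
tangent vector at $P$. Its parallel transport to $Q$ is
\[
Z_q=Z+\frac{\ip{Z,Q}}{1-\ip{P,Q}}\,(P+Q),\qquad
|\operatorname{div}_\mu Z_q|=\frac{2|\ip{Z,Q}|}{1-\ip{P,Q}}\le2 .
\]
Integration by parts in $q$ gives
\[
Z\int\Phi\,d\mu(q)
=\int\big((Z-Z_q)\Phi-\Phi\operatorname{div}_\mu Z_q\big)\,d\mu(q).
\]
The derivative $(Z-Z_q)\Phi$ involves only $\rho_+-\rho_-$ and $\zeta_+-\zeta_-$.
By \eqref{W}, it is bounded by the first and the last three components of $W\Phi$.
These four fields have bounded length at every $n'$. So
\[
|(Z-Z_q)\Phi|\lesssim\int\big(|\partial_\tau\tilde k|+\tilde k|Dh|'\big)F'\,dn' .
\]
Apply Cauchy's inequality in $(q,n')$, exchange $n$ and $n'$, and use
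\eqref{rate}:
\[
\I(\Q^+)\lesssim\iiint\hat kF\,(1+|Dh|^2)\,dn'\,d\mu\,d\mu\lesssim1+\I(f).
\qedhere
\]
\end{proof}

\begin{lemma}\label{mom}
{\rm(i)} If $f$ is regular, then $(\Q(f,f),\log f)\le0$. If it is also
$R$-nondegenerate with mass at most $2$, then
\[
(\Q(f,f),\log f)\le-c_R\,\mathcal N(f)+C_R .
\]

{\rm(ii)} Let $f\ge0$ be a Schwartz function of mass one. For $0<\kappa\le1$ and
$l\ge3$, put $\Psi(x)=\sum_{j=1}^l(\kappa x)^j/j!$ and $y=\int f\Psi(p^0)dp$.
Then
\[
(\Q(f,f),\Psi(p^0))\le C\,\mathcal N(f)\,y(1+y),
\]
where $C$ depends only on the kernel.
\end{lemma}

\begin{proof}
(i) With $F=ff_*$, the left side equals $-\frac14\int(F'-F)\log(F'/F)\,d\Omega$.
It is nonpositive, and it increases if $\alpha$ is replaced by
$\tilde\alpha=\alpha g^3/(1+g^3)$. Let $d\tilde\Omega$ be the corresponding
measure. The left side is then at most
\[
\int f_*f\log\frac{f'}f\,d\tilde\Omega
\le-\int f_*(\sqrt{f'}-\sqrt f)^2d\tilde\Omega+\int f_*(f'-f)\,d\tilde\Omega .
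\]
Lemma \ref{ell} applies to the first term. The second is bounded, by
\eqref{cancel} for $\tilde\alpha$ and because $\tilde\alpha\lesssim p^0q^0$.

(ii) Put $\Psi^\sharp=\Psi(p^0)+\Psi(q^0)$. By symmetry the left side is
$\int_{q^0\le p^0}F\,((\Psi^\sharp)'-\Psi^\sharp)\,d\Omega$. We have
\[
(\Psi^\sharp)'\le\Psi(p^0+q^0)\le\Psi^\sharp+\Psi(p^0)\Psi(q^0).
\]
So $\{\e>1\}$ contributes at most $Cy^2$.

On a collision sphere, $p^0+q^0$ is constant and $p^0-q^0$ is linear in $n$. Also
$|\nabla_np^0|\le\sinh\tau\,\min(p^0,q^0)$, because $|Dp^0|\le p^0$. Denote the
derivatives of $\Psi$ by dots. By convexity,
\begin{align*}
\Delta_n\Psi^\sharp
&=|\nabla_np^0|^2\big(\ddot\Psi(p^0)+\ddot\Psi(q^0)\big)
-(p^0-q^0)\big(\dot\Psi(p^0)-\dot\Psi(q^0)\big)\\
&\le g^2\min(p^0,q^0)^2\,\ddot\Psi(\max(p^0,q^0)).
\end{align*}
The mean of $\Psi^\sharp$ over a circle of angle $\theta$ exceeds its value at the
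centre by at most $C\theta^2$ times the supremum of $(\Delta_n\Psi^\sharp)_+$
inside the circle. Thus $\{\e\le1\}$ contributes at most
\[
C\iint_{q^0\le p^0}F\,\varpi\,(q^0)^2\,\ddot\Psi(E)\,dp\,dq,
\]
where $E$ is the largest energy attainable with $\e\le1$.

If $g\ge1/q^0$, then $\varpi\lesssim1$ by \eqref{varpi}, and
$E\le p^0+\frac23q^0$ by Lemma \ref{geo}(i). Comparing coefficients gives
\[
(q^0)^2\ddot\Psi(E)\le(1+\Psi(p^0))\sum_{j=0}^{l-2}
\Big(\frac23\Big)^j\frac{(\kappa q^0)^{j+2}}{j!}\lesssim(1+\Psi(p^0))\Psi(q^0).
\]
If $g<1/q^0$, then $E\le p^0+2$, so $\ddot\Psi(E)\lesssim\kappa^2(1+\Psi(p^0))$.
In this region
\[
\kappa^2\varpi\,(q^0)^2\lesssim\kappa^2q^0|p-q|^{-s}
\le\kappa(q^0)^m|p-q|^{-2s}+(\kappa q^0)^3 .
\]
Since $(\kappa q^0)^3\le6\Psi(q^0)$ and $\kappa\le y$, the claim follows from
\eqref{hardy}.
\end{proof}

\section{Proof of Theorem \ref{main}}

The theorem follows from three propositions. Let
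\[
\norm h_V^2=\norm h_{(s)}^2+\norm{(p^0)^{1/2}h}^2,\qquad
\norm h_{\X}=\norm h_{L^\infty(0,T;L^2)}+\norm h_{L^2(0,T;V)} .
\]
For $\kappa>0$ put $w=\exp(\kappa p^0/(1+t))$, and write $\Gamma$ for
$\Gamma_{\kappa/(1+t)}$. A function $f\ge0$ is a strong solution if and only if,
for all small $\kappa$, the function $u=wf$ lies in $C([0,T];L^2)\cap\X$, has the
right initial value, and satisfies
\begin{equation}\label{ueq}
\mathcal Pu=\Gamma(u,u)\quad\text{in }L^2(0,T;V'),\qquad
\mathcal P=\partial_t+\frac{\kappa p^0}{(1+t)^2}.
\end{equation}
Testing with $w^{-1}$ times the collision invariants gives the conservation laws.
In particular a strong solution is $R$-nondegenerate on $[0,T]$, for some $R$.

We shall use the following linear statement. Let $\norm{a(t)}\le R$, and let
$w^{-1}a(t)$ be $R$-nondegenerate, for $0<t<T$. By Lemma \ref{crucial} and Lions'
theorem on bounded coercive forms \cite[Chapter 3]{LM}, the problem
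\begin{equation}\label{lin}
\mathcal Ph=\Gamma(a,h)+S,\qquad h(0)=h_0,
\end{equation}
has a unique solution in $C([0,T];L^2)\cap\X$, and
\begin{equation}\label{linest}
\norm h_\X\le C\big(\norm{h_0}+\norm S_{L^2(0,T;V')}\big).
\end{equation}
Here $C$ stays bounded as $T\to0$. If $S=0$ and $h_0\ge0$, then $h\ge0$. Indeed,
write $h=h_+-h_-$. By \eqref{gam}, $(\Gamma(a,h_+),h_-)\ge0$. Testing with $-h_-$
therefore gives $\frac d{dt}\norm{h_-}^2\le C\norm{h_-}^2$.

\begin{proposition}\label{local}
For $f_0$ as in Theorem \ref{main}, a strong solution exists on some interval
$[0,T]$. On any interval there is at most one.
\end{proposition}

\begin{proof}
Take $\kappa=\kappa_0$ and $u_0=w(0)f_0$. Let $\mathcal B$ be the set of
nonnegative $a\in C([0,T];L^2)$ with $\sup_t\norm{a-u_0}\le r$. For $r$ and $T$
small, the linear statement applies to all $a\in\mathcal B$ with the same $R$. Fix
such an $r$. Let $h_a\ge0$ solve \eqref{lin} with $h_0=u_0$ and $S=0$. By
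\eqref{linest} and \eqref{tri},
\begin{equation}\label{contr}
\norm{h_a-h_{\tilde a}}_\X
\le C\sup_t\norm{a-\tilde a}\;\norm{h_{\tilde a}}_{L^2(0,T;V)} .
\end{equation}
First take $\tilde a\equiv u_0$. We see that $\sup_t\norm{h_a-u_0}$ and
$\norm{h_a}_{L^2(0,T;V)}$ tend to zero with $T$, uniformly in $a\in\mathcal B$.
By \eqref{contr} again, $a\mapsto h_a$ is a contraction of $\mathcal B$ for small
$T$. Its fixed point solves \eqref{ueq}.

Given two strong solutions, choose $\kappa$ admissible for both. The difference
$h=u-\tilde u$ satisfies $\mathcal Ph=\Gamma(u,h)+\Gamma(h,\tilde u)$. By Lemma
\ref{crucial}, $\frac d{dt}\norm h^2\le C(1+\norm{\tilde u}_V^2)\norm h^2$. Hence
$h=0$.
\end{proof}

\begin{proposition}\label{gevrey}
Let $f$ be a strong solution on $[0,T]$. For all small $\kappa$ there is $A$ such
that, for every $k\ge0$,
\[
\max_{|I|=k}\norm{t^{\sigma k}wK^If}_\X\le A^{k+1}(k!)^\sigma .
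\]
Under the hypothesis of Theorem \ref{main}{\rm(iii)}, the same holds without the
factor $t^{\sigma k}$ and with $(k!)^\varsigma$ on the right.
\end{proposition}

\begin{proof}
All constants in this proof are independent of $k$.

\step{Step 1. The Leibniz formula.}
The bilinear operator $p^0\Q$ commutes with Lorentz transformations, so each $K_i$
acts on it as a derivation. Hence
\[
K^I\Q(f,f)=\sum\pi_J\,\Q(K^{I_1}f,K^{I_2}f),\qquad\pi_J=p^0K^J(1/p^0),
\]
where the sum runs over the partitions of $I$ into three subwords $J,I_1,I_2$.
With $v=p/p^0$,
\[
K_iv_j=\delta_{ij}-v_iv_j,\qquad\pi_{iJ}=K_i\pi_J-v_i\pi_J .
\]
So $\pi_J$ is a polynomial in $v$ of degree at most $|J|$, and the absolute values
of its coefficients sum to at most $2^{|J|}|J|!$. Bounded Lipschitz functions are
multipliers of $V$. Thus $\pi_J$ has norm at most $C^{|J|}|J|!$ on $V$ and $V'$.

For $|I|=k\ge1$, the function $u_I=t^{\sigma k}wK^If$ satisfies
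\begin{equation}\label{uI}
\mathcal Pu_I=\Gamma(u,u_I)+\Gamma(u_I,u)+\frac{\sigma k}tu_I
+{\sum}'\,t^{\sigma|J|}\pi_J\Gamma(u_{I_1},u_{I_2}),
\end{equation}
where $\sum'$ is restricted to $|I_1|,|I_2|<k$. We argue formally in Step 3, and
justify the computation in Step 4.

\step{Step 2. An interpolation inequality.}
Let $\hat h=wK_i(w^{-1}h)$. If $h,\hat h\in V$ and $r\ge1$, then
\begin{equation}\label{interp}
\norm{\hat h}\lesssim r^{-1/2}\norm{\hat h}_V+r^{\sigma-1/2}\norm h_V .
\end{equation}
To see this, put $\lambda=r^{\sigma-1}$, so that $\lambda^{-s}r^{-m/2}=r^{-1/2}$.
Let $\chi_r=\chi(|p|/r)$, with $\chi$ as in Lemma \ref{fisher}, and let
$\Pi_\lambda$ be the projection on frequencies at most $\lambda$. Then
\[
\norm{(1-\chi_r)\hat h}+\norm{(1-\Pi_\lambda)\chi_r\hat h}
\lesssim(r^{-1/2}+\lambda^{-s}r^{-m/2})\norm{\hat h}_V .
\]
Moreover $\chi_r\hat h=\partial_i(\chi_rp^0h)+O(p^0)\one_{|p|\le2r}h$. Therefore
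\[
\norm{\Pi_\lambda\chi_r\hat h}\lesssim(\lambda^{1-s}r^{1-m/2}+r^{1/2})\norm h_V
\lesssim r^{\sigma-1/2}\norm h_V .
\]

\step{Step 3. The energy inequality and the induction.}
Write $I=iI'$. Apply \eqref{interp} to $h=t^\sigma u_{I'}$ with $r=k/(\delta t)$,
where $\delta\le1/T$. This gives
\[
\frac kt\norm{u_I}^2\le C\delta\norm{u_I}_V^2+C_\delta k^{2\sigma}\norm{u_{I'}}_V^2 .
\]
Test \eqref{uI} with $u_I$, use Lemma \ref{crucial}, and fix $\delta$ small. We
obtain
\begin{align}
\frac d{dt}\norm{u_I}^2+c\norm{u_I}_V^2
&\le C(1+\norm u_V^2)\norm{u_I}^2+Ck^{2\sigma}\norm{u_{I'}}_V^2\notag\\
&\quad+C\Big({\sum}'\,C_1^{|J|}|J|!\,\norm{u_{I_1}}\,\norm{u_{I_2}}_V\Big)^2 .
\label{energy}
\end{align}
Let $a_k=(k!)^{-\sigma}\max_{|I|=k}\norm{u_I}_\X$. There are $k!/(j!\,k_1!\,k_2!)$
partitions with lengths $j,k_1,k_2$, and
\[
\frac{k!}{j!\,k_1!\,k_2!}\;j!\,(k_1!\,k_2!)^\sigma\le(k!)^\sigma .
\]
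Since $u_I(0)=0$, the inequalities of Gronwall and Minkowski give
\begin{equation}\label{rec}
a_k\le C_2\Big(a_{k-1}+\sum_{\substack{j+k_1+k_2=k\\k_1,k_2<k}}
C_1^j\,a_{k_1}a_{k_2}\Big).
\end{equation}
For $0<x\le1/(2C_1)$, put $S_l=\sum_{k=1}^la_kx^k$. Summing \eqref{rec} yields
\[
S_l\le C_2\big(x(a_0+S_{l-1})+S_{l-1}^2+2C_1x(a_0+S_{l-1})^2\big).
\]
If $x$ is small, then $S_{l-1}\le1/(2C_2)$ implies $S_l\le1/(2C_2)$. As $S_0=0$,
induction gives $a_k\le x^{-k}/(2C_2)$ for all $k\ge1$. This is the first
assertion.

For the second, omit the powers of $t$ and normalize by $(k!)^\varsigma$. Step 2
is not needed, and the term $a_{k-1}$ in \eqref{rec} is replaced by the
contribution $C_0^{k+1}$ of the initial datum. The same induction applies.

\step{Step 4. Justification.}
We check that $u_I\in\X$, for all $\kappa$ below one for which $u\in\X$. Suppose
this is known for words of length less than $k$. Let $\Theta_y$ be the boost
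generated by $K_i$. It is bi-Lipschitz on $\R^3$, and changes $p^0$ by a factor at
most $e^{|y|}$. So for small $y$, composition with $\Theta_y$ is uniformly bounded
on our weighted spaces, at the cost of an arbitrarily small decrease of $\kappa$.

In the definition of $u_I$, replace the first factor $K_i$ by
\[
\phi\mapsto\frac{\phi\circ\Theta_y-\phi}y
=K_i\int_0^1\phi\circ\Theta_{\vartheta y}\,d\vartheta .
\]
The resulting function $u_I^y$ lies in $L^2(0,T;V)\cap H^1(0,T;V')$, and
\eqref{interp} applies to it because of this identity. By the discrete product
rule it satisfies an equation like \eqref{uI}, with leading terms
$\Gamma(u,u_I^y)+\Gamma(u_I^y,w\,(f\circ\Theta_y))$. The other collision terms are
bounded in $L^2(0,T;V')$ by the inductive hypothesis. The proof of \eqref{energy}
thus bounds $u_I^y$ in $\X$, uniformly as $y\to0$. Hence $u_I\in\X$, and
\eqref{uI} and \eqref{energy} hold for $t>0$.

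The same estimate on $[0,t]$ shows that $\norm{u_I(t)}\to0$ as $t\to0$. Without
time weights, \eqref{uI} gives $u_I\in C([0,T];L^2)$ directly.
\end{proof}

\begin{remark}\label{eucl}
Proposition \ref{gevrey} implies the bound in Theorem \ref{main}(ii). Indeed, for a
polynomial $\pi$ in $v$,
\[
\partial_i\big((p^0)^{-k}\pi K^J\big)
=(p^0)^{-k-1}\big((K_i\pi-kv_i\pi)K^J+\pi K_iK^J\big).
\]
So for $|\nu|=k$, the operator $(p^0)^k\partial^\nu$ is a combination of the $K^J$,
and the coefficients of the words of length $j$ have total size at most
$\binom kj(3k)^{k-j}$. It remains to note that
$\sum_j\binom kj(3k)^{k-j}(j!)^\sigma\le(4k^\sigma)^k$. Time derivatives are then
controlled by the equation, the Leibniz formula and \eqref{tri}. Thus $f$ is smooth
for $t>0$, and all its derivatives decay exponentially at a common rate.
\end{remark}

\begin{proposition}\label{apriori}
Let $0<t_0<T^*<\infty$, and let $f$ be a strong solution on $[0,T]$ for every
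$T<T^*$. Then there is $\kappa>0$ such that
\[
\sup_{t_0\le t<T^*}\big(\I(f(t))+\norm{e^{\kappa p^0}f(t)}\big)<\infty .
\]
\end{proposition}

\begin{proof}
Fix $T\in(t_0,T^*)$. Let $e=e_{\kappa_1}$, with $\kappa_1$ so small that $f/e$ is
smooth on $[t_0,T]$ with values in the Schwartz space. Then $f_\delta=f+\delta e$
is regular. Since $\Q(e,e)=0$,
\[
\partial_tf_\delta=\Q(f_\delta,f_\delta)-\delta S,\qquad S=\Q(f,e)+\Q(e,f).
\]
Factor out $ee_*=e'e_*'$ in $S$ and use Taylor's formula on the collision sphere.
This gives $|S|\le C_T(p^0)^de$ for some $d$. By the Leibniz formula, a bound of
the same form holds for $|DS|$.

The term $\delta S$ changes $\frac d{dt}H(f_\delta)$ by $O(\delta|\log\delta|)$.
It changes $\frac d{dt}\I(f_\delta)$ by at most
\[
C_T\int(p^0)^d\Big(\delta e+\frac{|Df_\delta|^2}{f_\delta}\,
\frac{\delta e}{f_\delta}\Big)dp .
\]
By convexity, $|Df_\delta|^2/f_\delta\le|Df|^2/f+\delta|De|^2/e$, where the first
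quotient is taken to be zero on $\{f=0\}$. That quotient decays exponentially,
because any smooth $f\ge0$ satisfies
$|\nabla f(p)|^2\le Cf(p)\sup_{B(p,1)}(f+|\nabla^2f|)$. Also
$\delta e/f_\delta\to0$ on $\{f>0\}$. By dominated convergence, both errors tend to
zero in $L^1(t_0,T)$.

By Lemma \ref{mom}(i), $H(f(t))\le H(f(t_0))$. So $f$, and with it $f_\delta$, is
$R$-nondegenerate with $R$ independent of $T$. The entropy is bounded below in
terms of mass and energy. Hence Lemma \ref{mom}(i) and Fatou's lemma give
\[
\int_{t_0}^T\mathcal N(f)\,dt
\le\limsup_{\delta\to0}\int_{t_0}^T\mathcal N(f_\delta)\,dt\le C^*,
\]
with $C^*$ independent of $T$. Apply Lemma \ref{fisher} and Gronwall's inequality
to $f_\delta$, and let $\delta\to0$. We obtain
\[
1+\I(f(t))\le e^{CC^*}\big(1+\I(f(t_0))\big),\qquad t_0\le t<T^* .
\]
Since $4\norm{\nabla\sqrt f}^2\le\I(f)$, Sobolev's inequality bounds $f(t)$ in
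$L^3$.

Next, let $y(t)$ be as in Lemma \ref{mom}(ii). Then
\[
\frac{y(t)}{1+y(t)}\le e^{CC^*}y(t_0)
\le e^{CC^*}\int f(t_0)(e^{\kappa p^0}-1)\,dp .
\]
Choose $\kappa$ so small that the right side is at most $\frac12$, and let
$l\to\infty$. This gives $\int fe^{\kappa p^0}dp\le2$ on $[t_0,T^*)$. Finally,
\[
\norm{e^{\kappa p^0/4}f}^2
\le\Big(\int fe^{\kappa p^0}dp\Big)^{1/2}\Big(\int f^3dp\Big)^{1/2},
\]
which proves the proposition with $\kappa/4$ in place of $\kappa$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $T^*$ be the supremum of the $T$ for which a strong solution exists on $[0,T]$.
By Proposition \ref{local}, $T^*>0$ and these solutions agree. Suppose that
$T^*<\infty$.

By Proposition \ref{apriori}, for small $\kappa$ the function $a=wf$ is bounded in
$L^2$ on $[0,T^*)$. So the linear statement applies to $a$ on this interval. Let
$h\in C([0,T^*];L^2)\cap L^2(0,T^*;V)$ solve \eqref{lin} with $S=0$ and $h_0=a(0)$.
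For each $T<T^*$, uniqueness for the linear problem with a smaller weight gives
$w^{-1}h=f$ on $[0,T]$. Thus $f$ extends to a strong solution on $[0,T^*]$.
Proposition \ref{local}, applied to $f(T^*)$, continues it beyond $T^*$. This is a
contradiction, so $T^*=\infty$.

Smoothness and parts (ii) and (iii) now follow from Proposition \ref{gevrey} and
Remark \ref{eucl}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg,
\emph{Entropy dissipation and long-range interactions}, Arch. Ration. Mech. Anal.
152 (2000).

\bibitem{AMUXY} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu and T. Yang,
\emph{Smoothing effect of weak solutions for the spatially homogeneous Boltzmann
equation without angular cutoff}, arXiv:1104.5648.

\bibitem{ACGM} R. Alonso, J. A. Ca\~nizo, I. Gamba and C. Mouhot, \emph{A new
approach to the creation and propagation of exponential moments in the Boltzmann
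equation}, Comm. Partial Differential Equations 38 (2013).

\bibitem{BHRV} J.-M. Barbaroux, D. Hundertmark, T. Ried and S. Vugalter,
\emph{Gevrey smoothing for weak solutions of the fully nonlinear homogeneous
Boltzmann and Kac equations without cutoff for Maxwellian molecules},
arXiv:1509.01444.

\bibitem{CK} C. Cercignani and G. M. Kremer, \emph{The Relativistic Boltzmann
Equation: Theory and Applications}, Birkh\"auser, 2002.

\bibitem{CS} J. Chaker and L. Silvestre, \emph{Coercivity estimates for
integro-differential operators}, Calc. Var. Partial Differential Equations 59
(2020).

\bibitem{CLX} H. Chen, W.-X. Li and C.-J. Xu, \emph{Propagation of Gevrey
regularity for solutions of Landau equations}, Kinet. Relat. Models 1 (2008).

\bibitem{DV} L. Desvillettes and C. Villani, \emph{On the spatially homogeneous
Landau equation for hard potentials, I}, Comm. Partial Differential Equations 25
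(2000).

\bibitem{DW} L. Desvillettes and B. Wennberg, \emph{Smoothness of the solution of
the spatially homogeneous Boltzmann equation without cutoff}, Comm. Partial
Differential Equations 29 (2004).

\bibitem{GS} N. Guillen and L. Silvestre, \emph{The Landau equation does not blow
up}, arXiv:2311.09420.

\bibitem{GuS} Y. Guo and R. M. Strain, \emph{Momentum regularity and stability of
the relativistic Vlasov--Maxwell--Boltzmann system}, Comm. Math. Phys. 310 (2012).

\bibitem{HSTT} C. Henderson, S. Snelson, A. Tarfulea and M. Taskovi\'c,
\emph{Global regularity and decay estimates for the relativistic Landau equation},
arXiv:2505.12017.

\bibitem{ISV} C. Imbert, L. Silvestre and C. Villani, \emph{On the monotonicity of
the Fisher information for the Boltzmann equation}, arXiv:2409.01183.

\bibitem{JS} J. W. Jang and R. M. Strain, \emph{Asymptotic stability of the
relativistic Boltzmann equation without angular cut-off}, Ann. PDE 8 (2022).

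\bibitem{JSY} J. W. Jang, R. M. Strain and S.-B. Yun, \emph{Propagation of uniform
upper bounds for the spatially homogeneous relativistic Boltzmann equation},
arXiv:1907.05784.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value
Problems and Applications, I}, Springer, 1972.

\bibitem{MU} Y. Morimoto and S. Ukai, \emph{Gevrey smoothing effect of solutions
for spatially homogeneous nonlinear Boltzmann equation without angular cutoff},
J. Pseudo-Differ. Oper. Appl. 1 (2010).

\bibitem{ST} R. M. Strain and M. Taskovi\'c, \emph{Entropy dissipation estimates
for the relativistic Landau equation, and applications}, J. Funct. Anal. 277
(2019).

\bibitem{SY} R. M. Strain and S.-B. Yun, \emph{Spatially homogeneous Boltzmann
equation for relativistic particles}, SIAM J. Math. Anal. 46 (2014).

\bibitem{U} S. Ukai, \emph{Local solutions in Gevrey classes to the nonlinear
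Boltzmann equation without cutoff}, Japan J. Appl. Math. 1 (1984).

\end{thebibliography}
\end{document}
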